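\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\Large\bf Spontaneous Symmetry Probing at Finite Momentum}\\[0.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In a relativistic field theory at chemical potential $c$, a broken generator of charge $q$ creates a zero-momentum excitation with energy exactly $m=|cq|$. We extend this Goldstone theorem to small nonzero momentum $p$, without assuming weak coupling, an effective Lagrangian, or a pole in any correlator. For $m>0$ we prove that the Goldstone spectral line has a limiting shape in the variable $v=(\omega-m)/p$. This shape is supported in $|v|\le1$, and it collapses to a point if and only if the current has no Drude weight at frequency $m$. Our main result bounds the width of the line in terms of zero-momentum data alone: a charge density and the optical conductivity near $\omega=m$. When the conductivity is finite and nonzero, the width is at most a known coefficient times $p^{3/2}$. Both the exponent and the coefficient are the best allowed by causality, positivity and current conservation. For $m=0$ we show that the Goldstone sum rule is exhausted inside the light cone, and that the sound speed defined by the static compressibility cannot exceed that of light.
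\end{abstract}

\section{Introduction}

Few statements about the spectrum of a strongly coupled theory are exact, and most of those come from symmetry. One of them concerns states that evolve in time along a symmetry direction, which Nicolis and Piazza called spontaneous symmetry probing (SSP) states \cite{SSP}. Such a state is a ground state of $H-cQ$, with $Q$ a broken charge. It has a gapless ``running'' Goldstone excitation, and each broken generator of charge $q$ under $Q$ creates an excitation with gap $|cq|$. The gap formula was announced in \cite{SSP}, proved in \cite{NP}, and developed in \cite{WBM,NPPR}; see also the earlier work \cite{MS}.

The exact statement concerns zero momentum, where the excitation is just a global rotation of the state. Whether there is anything like a particle is decided at nonzero momentum. There the gapped Goldstone usually sits inside a continuum into which it can decay, and two kinds of results are available. Effective field theory predicts an energy shift and a decay rate of order $p^2$ \cite{NPPR,Cuomo}, once the relevant degrees of freedom are assumed to be Goldstone particles with a derivative expansion. Microcausality bounds the Taylor coefficients of a dispersion relation, gapped or not, in units of its radius of convergence \cite{HSSW,CMM,PS}, once an analytic dispersion relation is assumed to exist. We make neither assumption, and we bound the exact spectral function directly.

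Several of our tools are borrowed. Dispersion relations along tilted lines go back to Leontovich \cite{Leontovich}. The extension of spectral positivity to complex momenta is studied in \cite{CLSZ}, and we need a local version of it that is insensitive to the ultraviolet. Our scaling limit is a local counterpart of the Carath\'eodory theorem of Agler, McCarthy and Young for the bidisk \cite{AMY}. The relation between Drude weights and ballistic spreading is familiar from one-dimensional hydrodynamics \cite{DS,Doyon}, and locality was used to analyze thermal Goldstone bosons in \cite{BB}. To our knowledge, the resulting statements about the Goldstone line, and in particular the optimal bound on its width, are new.

\subsection{Preliminary considerations}\label{prelim}

Take a Poincar\'e invariant theory in $3+1$ dimensions with a compact group of internal symmetries, and let $Q$ be one of the generators. We make two assumptions.
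\begin{itemize}
\item[(a)] Bosonic local fields commute at spacelike separation, and their two-point functions in the state under study are tempered distributions.
\item[(b)] The state is invariant under spatial translations and rotations, and it is a ground state, or a thermal equilibrium state, of $\tilde H=H-cQ$.
\end{itemize}
SSP is the case of a ground state that breaks $Q$. Our proofs apply whether or not $Q$ itself is broken.

We evolve all operators with $\tilde H$. They then differ from the Heisenberg operators by an internal rotation, which does not affect (a). For momentum $p$ along $x^1$, the spectral function of two local operators is
\be\label{rho}
\rho_{AB}(\omega,p)=\frac1{2\pi}\int dt\,d^3x\;e^{i\omega t-ipx^1}\langle[A(t,\vec x),B^\dagger(0)]\rangle\;,\qquad \rho_{AB}^*=\rho_{BA}\;.
\ee
The commutator is supported in $|\vec x|\le|t|$. After smearing in $\omega$, the spectral function is therefore smooth in the momentum (see e.g.\ \cite{HNPZ}), and it makes sense at each fixed $p$.

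The two terms of the commutator give $\rho_{AA}=W_+-W_-$, with $W_\pm\ge0$. In a ground state $W_\pm$ is supported in $\pm\omega\ge0$, while at temperature $T$ one has $W_-=e^{-\omega/T}W_+$. In both cases
\be\label{positivity}
\omega\,\rho_{AB}(\omega,p)\quad\mbox{is a positive matrix of measures in }\omega\;.
\ee

Choose a complex combination $J^\mu$ of the Noether currents with $[Q,J^\mu]=qJ^\mu$, and call its charge $Q_J$. Exchanging $J$ and $J^\dagger$ if necessary, we have
\be
m\equiv cq\ge0\;.
\ee
With our time evolution, conservation reads $(\partial_t+im)J^0+\partial_iJ^i=0$. Writing the subscripts $0$ and $1$ for $J^0$ and $J^1$, we get
\be\label{ward}
(\omega-m)\,\rho_{0A}=p\,\rho_{1A}\;,\qquad(\omega-m)^2\rho_{00}=p^2\rho_{11}\;.
\ee
At $p=0$ the first equation implies
\be\label{old}
\rho_{0A}(\omega,0)=\kappa\,\delta(\omega-m)\;,\qquad\rho_{00}(\omega,0)=Z\,\delta(\omega-m)\;,
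\ee
where $\kappa=\langle[Q_J,A^\dagger]\rangle$ and $Z=\langle[Q_J,J^{0\dagger}]\rangle$. By the symmetry algebra, $Z$ is a charge density. The generator is broken if $\kappa\ne0$ for some order parameter $A$. Eq.~\eqref{old} is the Goldstone theorem of \cite{SSP,NP}. Our question is how its delta function opens up when $p\neq0$.

\subsection{Examples}\label{examples}

Two familiar systems show that the answer is not unique.

\vspace{6pt}\noindent
{\bf Example 1.} \emph{The $SO(3)$ linear sigma model}, rotating about one internal axis, has $m=c$. At tree level the gapped Goldstone has $\omega=\sqrt{c^2+p^2}$ \cite{SSP,NP}. If a decay channel is added, it acquires a width proportional to $p^2$ \cite{Cuomo}.

\vspace{6pt}\noindent
{\bf Example 2.} \emph{A free massless Dirac doublet} $(u,d)$, with $Q=\frac12(N_u-N_d)$ and $c>0$, has Fermi seas of $u$ and $\bar d$. The current $J^\mu=\bar u\gamma^\mu d$ has $m=c$, and $Z$ is the total density of particles in the two seas. The operator $J^{0\dagger}$ flips the isospin of one particle, of momentum $\vec k$, at an energy cost
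\be
\omega=c+|\vec k+\vec p\,|-|\vec k|\simeq c+p\cos\theta\;.
\ee
As $p\to0$ each particle contributes unit weight, so the weight $Z$ is spread uniformly over $|\omega-m|\le p$. This is the Stoner continuum. Eq.~\eqref{old} holds, but there is no Goldstone particle. Adding a decoupled copy of Example 1, and using the total currents, gives an SSP state in which a finite fraction of the Goldstone weight behaves in this way.

\subsection{Plan of the paper and summary of results}

In Sec.~\ref{general} we derive three properties of causal, positive spectral functions. They require no information on high energies beyond temperedness. One technical step is left for the Appendix.

In Sec.~\ref{gapped} we apply them to the gapped Goldstones. We prove that the line always has a limiting velocity distribution inside the light cone. We then prove our main result, a bound on the spread of the line around $\omega=m$. Its input is the behavior near $\omega=m$ of $\rho_{11}(\omega,0)$, which is $\omega/\pi$ times the real part of the optical conductivity of the broken current. Typical cases are:
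\begin{center}
\begin{tabular}{ll}
$\rho_{11}(\omega,0)$ near $\omega=m$ & spread of the line\\ \hline
contains $D\,\delta(\omega-m)$, $D>0$ & asymptotic to $\sqrt{D/Z}\;p$\\
$\propto|\omega-m|^\alpha$, $-1<\alpha<1$ & $O(p^{(3+\alpha)/2})$\\
continuous, with value $\sigma_0/\pi>0$ & at most $\sqrt{\sigma_0/Z}\;p^{3/2}$\\
integrable against $(\omega-m)^{-2}$ & $O(p^2)$
\end{tabular}
\end{center}
We also construct spectral functions that saturate the bound.

In Sec.~\ref{gapless} we treat the gapless Goldstones. A linear dispersion law for the running Goldstone was taken as the generic case in \cite{SSP}. We show that nonzero density and finite compressibility force the charge density to interpolate linearly dispersing excitations, and we bound their maximal speed from both sides.

\section{General properties of causal spectral functions}\label{general}

Fix $r>0$. We call a real tempered distribution
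\be
\varrho(\nu,p)=\frac1{2\pi}\int dt\,dx\;e^{i\nu t-ipx}\,C(t,x)
\ee
\emph{admissible} if $C$ is supported in $|x|\le|t|$ and $\varrho\ge0$ in the strip $|\nu|<2r$. For $m>0$, every $\rho_{AA}$ is admissible as a function of $\nu=\omega-m$, with $r=m/2$. Indeed, neither integrating over $x^2,x^3$ nor shifting the frequency affects the support condition.

Below, $\int_{-r}^r d\nu$ denotes integration against a measure on the closed interval, and $p\to0$ through positive values.

\subsection{Positivity survives at complex momenta, up to a small error}

Let $\vartheta$ be a real smooth step function, with $\vartheta(t)=1$ for $t\ge1$ and $\vartheta(t)+\vartheta(-t)=1$. The smoothed retarded function
\be\label{G}
G(z,k)=i\int dt\,dx\;\vartheta(t)\,e^{izt-ikx}\,C(t,x)
\ee
has no contact-term ambiguities, and it is holomorphic in the tube ${\cal T}=\{\im z>|\im k|\}$.

We cannot expect $\im G\ge0$ throughout $\cal T$. For instance, multiplying $\varrho$ by $p^2$ preserves admissibility, but this factor is negative at imaginary momenta. What holds in general is the following local statement, proved in the Appendix.

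\vspace{6pt}\noindent
\emph{Fix $u_0<1$. For real $|u|\le u_0$ and $|k_0|\le1$, the restriction $\varrho(\nu,k_0+u\nu)$ is a positive measure on $[-r,r]$, with uniformly bounded mass. For $\im z>0$ and $|z|<r/2$,}
\be\label{disp}
G(z,k_0+uz)=\int_{-r}^r d\nu\,\frac{\varrho(\nu,k_0+u\nu)}{\nu-z}+R_{u,k_0}(z)\;,
\ee
\emph{where $R_{u,k_0}$ is holomorphic in the disk $|z|<r/2$, real for real $z$, and bounded uniformly in $z$, $u$ and $k_0$.}
\vspace{6pt}

By Cauchy's estimate on the derivative, $|\im R_{u,k_0}(z)|\le{\rm const}\cdot|\im z|$ for $|z|\le r/4$. Moreover, every point of $\cal T$ has the form $(z,k_0+uz)$, with $u=\im k/\im z$ and $k_0=\re k-u\re z$. The integral in \eqref{disp} is $O(1/\im z)$ and has a non-negative imaginary part. Hence for each compact subset of $\cal T$ there is a constant $K$ such that, on that subset and for all small $\eps>0$,
\be\label{bounds}
|G(\eps z,\eps k)|\le K/\eps\;,\qquad\im G(\eps z,\eps k)\ge-K\eps\;.
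\ee
Setting $u=0$ we also get, uniformly for real $|p|\le1$,
\be\label{S}
\im G(i\gamma,p)=S(\gamma,p)+O(\gamma)\;,\qquad S(\gamma,p)\equiv\int_{-r}^r d\nu\,\frac{\gamma}{\nu^2+\gamma^2}\,\varrho(\nu,p)\;.
\ee

\subsection{There is always a ballistic limit}\label{ballistic}

\emph{For every admissible $\varrho$ there is a positive measure $M$, supported in $[-1,1]$, such that}
\be\label{limit}
\lim_{p\to0}\int_{-r}^r d\nu\,f(\nu/p)\,\varrho(\nu,p)=\int f(v)\,M(dv)
\ee
\emph{for all continuous $f$ vanishing at infinity. The mass of $M$ is the coefficient of $\delta(\nu)$ in $\varrho(\nu,0)$. If $\varrho$ is even in $p$, then $M$ is even in $v$.}
\vspace{6pt}

Consider $G_\eps(z,k)=\eps\,G(\eps z,\eps k)$. By \eqref{bounds} and Montel's theorem, every sequence $\eps\to0$ has a subsequence along which $G_\eps$ converges locally uniformly in $\cal T$. On the lines $k=uz$, eq.~\eqref{disp} and dominated convergence give
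\be\label{au}
G_\eps(z,uz)\to-\frac{a(u)}z\;,\qquad-1<u<1\;,
\ee
where $a(u)\ge0$ is the coefficient of $\delta(\nu)$ in $\varrho(\nu,u\nu)$. At fixed $z$, any two subsequential limits thus agree on a segment in the $k$ plane, and so they agree everywhere. It follows that $G_\eps$ has a limit $G_0$.

By construction $G_0(\lambda z,\lambda k)=G_0(z,k)/\lambda$ for $\lambda>0$. The identity extends analytically to all complex $\lambda$ with $(\lambda z,\lambda k)\in\cal T$, since these form a convex open set.

Let $M_p$ be the measure $\varrho(\nu,p)\,d\nu$ on $[-r,r]$, written in the variable $v=\nu/p$. Eq.~\eqref{disp} at $u=0$ gives
\be
\int\frac{M_p(dv)}{v-z}=p\,G(pz,p)+O(p)\;\to\;G_0(z,1)\;,\qquad\im z>0\;.
\ee
The masses of the $M_p$ are bounded, and a finite measure is determined by its Stieltjes transform. This proves \eqref{limit}, with $M$ the positive measure whose transform is $G_0(z,1)$.

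To locate $M$, note that $a(u)=-iG_0(i,iu)$ is holomorphic in the strip $|\re u|<1$ and real for real $u$. Homogeneity with $\lambda=i/z$ yields
\be
\int\frac{M(dv)}{v-z}=-\frac{a(1/z)}z\;,\qquad\im z>0\;,\quad|z|>1\;.
\ee
The right-hand side is holomorphic for all $|z|>1$ and real on the real axis. By Stieltjes inversion, $M$ vanishes outside $[-1,1]$. Expanding at large $z$, we see that the moments of $M$ are the Taylor coefficients of $a(u)$. In particular its mass is $a(0)$. If $\varrho$ is even in $p$, then $a$ is even, all odd moments vanish, and $M$ is even.

\subsection{Zero momentum controls finite momentum}\label{harnacksec}

\emph{Let $\varrho$ be admissible and even in $p$. Fix $\eta>0$, and set $\gamma=\eta p$ and $\eps=\sqrt{\gamma^2+p^2}$. For every $\delta>0$ there is a constant $K$ such that, for all small $p$,}
\be\label{harnack}
\frac1{1+\delta}\,\frac\gamma\eps\,S(\eps,0)-Kp\;\le\;S(\gamma,p)\;\le\;(1+\delta)\,\frac\eps\gamma\,S(\eps,0)+Kp\;.
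\ee

The idea is to join the points $(i\eps,0)$ and $(i\gamma,p)$ along the complex curve $z^2-k^2=-\eps^2$. Define
\be
z(y)=i\,\frac{1-y^2}{1+y^2}\;,\qquad k(y)=\frac{2y}{1+y^2}\;,\qquad|y|<1\;.
\ee
Both combinations $z\pm k=i(1\mp iy)/(1\pm iy)$ lie in the upper half plane, so this disk lies in $\cal T$. Since $G$ is even in $k$, the function $G(\eps z(y),\eps k(y))$ is even in $y$, and is therefore holomorphic in $Y=y^2$. Its imaginary part $U_\eps(Y)$ is harmonic for $|Y|<1$.

Define $Y_0\in(0,1)$ by
\be
\frac{1+Y_0}{1-Y_0}=\frac\eps\gamma=\frac{\sqrt{1+\eta^2}}\eta\;.
\ee
Then $Y_0$ does not depend on $p$, and at $y=\sqrt{Y_0}$ we have $(\eps z,\eps k)=(i\gamma,p)$. By \eqref{S},
\be
U_\eps(0)=S(\eps,0)+O(p)\;,\qquad U_\eps(Y_0)=S(\gamma,p)+O(p)\;.
\ee
Pick $b$ with $Y_0<b<1$. By \eqref{bounds}, there is a constant $K_b$ such that $U_\eps+K_b\,\eps>0$ on $|Y|\le b$ for small $\eps$. Harnack's inequality for positive harmonic functions on a disk gives
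\be
\frac{b-Y_0}{b+Y_0}\le\frac{U_\eps(Y_0)+K_b\,\eps}{U_\eps(0)+K_b\,\eps}\le\frac{b+Y_0}{b-Y_0}\;.
\ee
Choosing $b$ so close to 1 that the last ratio is below $(1+\delta)\eps/\gamma$, we obtain \eqref{harnack}.

\section{The gapped Goldstones}\label{gapped}

In this section $m>0$, $\nu=\omega-m$ and $r=m/2$. In the window $|\nu|\le r$ the matrix $\rho_{AB}$ is positive. For any Borel subset $\Omega$ of the window, the Cauchy--Schwarz inequality gives
\be\label{CS}
\Big(\int_\Omega d\omega\,|\rho_{0A}|\Big)^2\le\int_\Omega d\omega\,\rho_{00}\;\int_\Omega d\omega\,\rho_{AA}\;.
\ee
At $p=0$ this shows that a broken generator has $Z>0$. Moreover, the last factor stays bounded as $p\to0$. Wherever the weight of $\rho_{00}$ vanishes in the limit, so does that of $\rho_{0A}$, for every order parameter. It is thus enough to study $\rho_{00}$.

By \eqref{old}, positivity and continuity in $p$,
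\be\label{mass}
\int_{-r}^r d\nu\,\rho_{00}(m+\nu,p)\to Z\;.
\ee
We define the \emph{Goldstone line} $P_p(d\nu)$ as this measure on $[-r,r]$, normalized to unit mass. Note that $\rho_{00}$ and $\rho_{11}$ are even in $p$, by invariance under a rotation through $\pi$ about $x^2$.

\subsection{The line stays inside the light cone}\label{cone}

Let $D\ge0$ be the coefficient of $\delta(\omega-m)$ in $\rho_{11}(\omega,0)$. We call it the Drude weight at frequency $m$.

\vspace{6pt}\noindent
\emph{As $p\to0$, the distribution of $v=(\omega-m)/p$ in the Goldstone line converges weakly to an even probability distribution on $[-1,1]$, with}
\be\label{v2}
\langle v^2\rangle=D/Z\;.
\ee
\emph{In particular $D\le Z$, and the line has width $o(p)$ if and only if $D=0$.}
\vspace{6pt}

Apply Sec.~\ref{ballistic} to $\rho_{00}$. The limit $M$ is even, is supported in $[-1,1]$, and has mass $Z$. By \eqref{mass} no weight escapes to infinite $v$, so the convergence holds against all bounded continuous functions. Now apply the same result to $\rho_{11}$, whose limit has mass $D$. By \eqref{ward} we have $\rho_{11}=v^2\rho_{00}$, so that limit is $v^2M$. This proves \eqref{v2}.

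Example 1 has $D=0$. Example 2 fills the whole light cone, and has $D=Z/3$.

\subsection{The conductivity bounds the width\dots}\label{main}

When $D=0$ we need a finer scale. Define
\be\label{sigma}
\sigma(\gamma)=\int_{-r}^r d\nu\,\frac\gamma{\nu^2+\gamma^2}\,\rho_{11}(m+\nu,0)\;,\qquad\Delta(p)=\sqrt{\frac{p^3\,\sigma(p)}Z}\;.
\ee
Both quantities involve only zero-momentum data. The ratio $\sigma(\gamma)/\gamma$ is non-increasing in $\gamma$, so as $\gamma\to0$ it either diverges or stays bounded. Our main result covers the two cases.

\vspace{6pt}\noindent
\emph{If $\sigma(\gamma)/\gamma\to\infty$, the distributions of $\xi=(\omega-m)/\Delta(p)$ in the Goldstone line lose no weight to infinity as $p\to0$, and each of their limit points obeys}
\be\label{xi}
\langle\xi^2\rangle\le1\;.
\ee
\emph{In particular, for every $\lambda>0$,}
\be\label{cheb}
\limsup_{p\to0}\;P_p\big(\,|\omega-m|\ge\lambda\,\Delta(p)\,\big)\le\frac1{\lambda^2}\;.
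\ee
\emph{If $\sigma(\gamma)/\gamma$ stays bounded, \eqref{cheb} holds with $\Delta(p)$ replaced by a constant times $p^2$.}
\vspace{6pt}

By dominated convergence, $p\,\sigma(p)\to D$. If $D>0$ we have $\Delta/p\to\sqrt{D/Z}$, and Sec.~\ref{cone} gives \eqref{xi} with equality. We can therefore assume $D=0$, so that $\Delta/p\to0$.

Fix $\eta,\delta>0$, and let $\gamma$ and $\eps$ be as in Sec.~\ref{harnacksec}. Take $\varrho=\rho_{11}$, for which $S(\eps,0)=\sigma(\eps)$. Current conservation turns $S(\gamma,p)$ into a regulated second moment of the line:
\be\label{I}
I\equiv\int_{-r}^r d\nu\,\frac{\nu^2}{1+\nu^2/\gamma^2}\,\rho_{00}(m+\nu,p)=p^2\,\gamma\,S(\gamma,p)\;.
\ee
Since $\eps\ge p$, monotonicity of $\sigma(\gamma)/\gamma$ gives $\eps\,\sigma(\eps)\le(1+\eta^2)\,p\,\sigma(p)$. The upper bound in \eqref{harnack} then becomes
\be\label{Ibound}
I\le(1+\delta)(1+\eta^2)\,p^3\sigma(p)+K\eta\,p^4\;.
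\ee

Suppose that $\sigma(p)/p\to\infty$, so that the last term is negligible. Divide by $Z\Delta^2=p^3\sigma(p)$ and use \eqref{mass}. For any fixed $\beta>0$ we eventually have $\Delta^2/\gamma^2<\beta$, and thus
\be
\limsup_{p\to0}\int\frac{\xi^2}{1+\beta\xi^2}\,dP_p\le(1+\delta)(1+\eta^2)\;.
\ee
The left-hand side does not depend on $\delta$ or $\eta$, so it is at most 1. The weight at $|\xi|\ge\lambda$ is then asymptotically at most $\lambda^{-2}+\beta$. Sending $\beta\to0$ gives \eqref{cheb}, which shows that no weight is lost. The integrand is bounded and continuous, so every limit point has $\langle\xi^2/(1+\beta\xi^2)\rangle\le1$. Eq.~\eqref{xi} follows by monotone convergence.

Suppose instead that $\sigma(p)/p$ is bounded. With $\eta=\delta=1$, eq.~\eqref{Ibound} reads $I\le K'p^4$. The weight of $\rho_{00}$ at $\lambda p^2\le|\nu|\le r$ is at most
\be
I\,\Big(\frac1{\lambda^2p^4}+\frac1{p^2}\Big)\le\frac{K'}{\lambda^2}+K'p^2\;.
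\ee
This completes the proof.

\vspace{6pt}
If $\rho_{11}(\omega,0)$ is continuous at $\omega=m$, with value $\sigma_0/\pi>0$, then $\sigma(p)\to\sigma_0$ and
\be\label{threehalves}
\Delta(p)\simeq\sqrt{\sigma_0/Z}\;p^{3/2}\;.
\ee
More generally, $\rho_{11}\simeq g\,|\nu|^\alpha$ with $|\alpha|<1$ gives $\sigma(p)\simeq\pi g\,p^\alpha/\cos(\pi\alpha/2)$. This accounts for the table in the Introduction.

The bound can also be read in real time. From \eqref{xi} and $\cos x\ge1-x^2/2$,
\be
\liminf_{p\to0}\Big|\int e^{-i\nu t}\,P_p(d\nu)\Big|\ge1-\frac{\theta^2}2\qquad\mbox{at}\quad t=\frac\theta{\Delta(p)}\;.
\ee
Whenever $D=0$, the gapped Goldstone thus stays coherent for much longer than it takes light to cross one wavelength, however strong the coupling.

Finally, the two sides of \eqref{harnack} together give a check against effective field theory. Suppose that $\sigma(p)\to\sigma_0>0$, and that the line is a Lorentzian with half-width $\Gamma\propto p^2$, centered within $O(p^2)$ of $m$. Then $I\simeq Z\gamma\Gamma$. Comparing with \eqref{I} and taking $\eta$ large gives $\Gamma=\sigma_0\,p^2/Z$, which is the expected Kubo formula.

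\subsection{\dots and the bound cannot be improved}\label{sharp}

One might suspect that a better argument would turn $p^{3/2}$ into $p^2$. We now show that this is impossible with the properties of Sec.~\ref{prelim}.

\vspace{6pt}\noindent
\emph{Let $m,Z>0$, and let $\tau$ be any nonzero even positive measure on $[-r,r]$ with mass at most one. There are tempered, causal, rotationally covariant spectral functions $\rho_{\alpha\beta}$ for the four components of the current that obey \eqref{positivity}, \eqref{ward} and \eqref{old}, with $\rho_{11}(\omega,0)\,d\omega=Z(\omega/m)\,\tau(d\nu)$. If $\tau$ has no atom at zero, their distribution of $\xi$ tends to $\frac12[\delta(\xi-1)+\delta(\xi+1)]$.}
\vspace{6pt}

Consider the Hilbert space of vectors $\Psi=(\phi,j_i(s),E_i(s),B_{ik}(s))$. Here $\phi$ is a complex number, $i,k=1,2,3$, and the functions of $s$ belong to $L^2(\tau)$. Define a bounded self-adjoint operator $h(\vec p\,)=h_0+p_iV_i$ by
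\be
h\Psi=\Big(\,p_i\!\int\! j_i\,d\tau\;,\;\;p_i\phi+sE_i\;,\;\;sj_i+p_kB_{ik}\;,\;\;p_kE_i\,\Big)\;.
\ee
Let $e_0=(1,0,0,0)$ and $e_i=V_ie_0$, and set
\be\label{model}
\rho_{\alpha\beta}(\omega,\vec p\,)=Z\,\frac\omega m\,\big(e_\alpha\,,\,\delta(\omega-m-h(\vec p\,))\,e_\beta\big)\;.
\ee
Positivity, temperedness and rotational covariance are manifest. Conservation follows from $he_0=p_ie_i$. At $\vec p=0$ the vector $e_0$ is annihilated by $h$, while $e_1$ has spectral measure $\tau$.

For causality, note that $p_iV_i$ is the direct sum of a block acting on $(\phi,j)$ and a block acting on $(E,B)$. For real $\vec p$, each has norm at most $|\vec p\,|$. For complex $\vec p$ it follows that $\|e^{-ith}\|\le e^{|t|\,|\im\vec p\,|}$. By the Paley--Wiener--Schwartz theorem, the matrix elements of $e^{-ith}$ are supported in $|\vec x|\le|t|$ in position space. The factor $\omega$ in \eqref{model} is a time derivative, and does not enlarge the support.

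To find the line, we solve $(h-z)\Psi=e_0$ by eliminating $B$, $E$ and $j$ in turn:
\be
B_{ik}=\frac{p_kE_i}z\;,\qquad E_i=\frac{s\,z\,j_i}{z^2-p^2}\;,\qquad j_i=\frac{p^2-z^2}{z\,(s^2+p^2-z^2)}\,p_i\phi\;.
\ee
The remaining equation gives
\be\label{resolvent}
\big(e_0,(h-z)^{-1}e_0\big)=-\bigg[\,z-\frac{p^2(p^2-z^2)}z\int\frac{\tau(ds)}{s^2+p^2-z^2}\,\bigg]^{-1}\;.
\ee
Since $\tau$ is even, \eqref{sigma} reduces to $\Delta^2=p^4\int\tau(ds)/(s^2+p^2)$. Without an atom at zero, $\Delta/p\to0$. Setting $z=\Delta\zeta$, we find that $\Delta$ times \eqref{resolvent} tends to
\be
-\frac1{\zeta-1/\zeta}=\frac12\Big[\frac1{1-\zeta}+\frac1{-1-\zeta}\Big]\;.
\ee
This is the Stieltjes transform of the claimed distribution. The factor $\omega/m$ is bounded in the window and tends to one on the line, so it does not affect the limit. Eq.~\eqref{xi} is saturated.

For uniform $\tau$ the conductivity is finite, and the line splits into two peaks at $\omega-m\simeq\pm\sqrt{\sigma_0/Z}\,p^{3/2}$. Such a branch is not analytic in $p$, and lies outside the scope of the coefficient bounds of \cite{HSSW,CMM,PS}.

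The same construction shows that Sec.~\ref{cone} is optimal. For $\tau=v^2\delta(s)\,ds$, eq.~\eqref{resolvent} has two poles at $z=\pm vp$ with equal weights. All the required properties are preserved by averaging over $v\in[0,1]$, so every even velocity distribution on $[-1,1]$ occurs.

\section{The gapless Goldstones}\label{gapless}

We now set $m=0$ and fix any $r>0$. The function $\rho_{00}$ changes sign at $\omega=0$, so it is not admissible. We use instead
\be\label{F}
F(\omega,p)=\frac{\omega\,\rho_{00}(\omega,p)}{p^2}\;.
\ee
The numerator is even in $p$ and vanishes at $p=0$. In position space, its zeroth and first moments in $x$ therefore vanish at each $t$. Integrating it twice in $x$ from $-\infty$ produces a tempered distribution that is still supported in $|x|\le|t|$, and this defines $F$. By \eqref{positivity}, $F\ge0$ for $p\ne0$, and the same holds at $p=0$ by continuity. So $F$ is admissible.

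According to Sec.~\ref{ballistic}, $F$ has a limit $N(dv)$ on $[-1,1]$, with $v=\omega/p$. Its mass $D_0$ is the coefficient of $\delta(\omega)$ in $F(\omega,0)$, which is the usual Drude weight.

The arguments below follow the logic of the classic sum-rule estimates of many-body theory \cite{Feynman,Wagner}. Those rely on the $f$-sum rule $\int d\omega\,F$, which diverges in a relativistic theory. The measure $N$ replaces it with a finite quantity, and adds the constraint $|v|\le1$.

\subsection{The sum rule is exhausted inside the light cone}

\emph{For every order parameter $A$ and every $\delta>0$, the total weight of $|\rho_{0A}(\omega,p)|$ in the region $\Omega_p=\{(1+\delta)p\le|\omega|\le r\}$ vanishes as $p\to0$.}
\vspace{6pt}

Indeed, \eqref{positivity} and the Cauchy--Schwarz inequality give
\be
\Big(\int_{\Omega_p}d\omega\,|\rho_{0A}|\Big)^2\le\int_{\Omega_p}d\omega\,\frac F{v^2}\;\int_{\Omega_p}d\omega\,\omega\,\rho_{AA}\;.
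\ee
The second factor is bounded. In the first, the weight $1/v^2$ on $|v|\ge1+\delta$ is dominated by a continuous function that vanishes on $[-1,1]$ and at infinity. That factor tends to zero by \eqref{limit}.

\subsection{The speed of sound}

Let $J^\mu$ be the current of $Q$ itself, and let $T^{\mu\nu}$ be the symmetric stress tensor. Define
\be
n=\langle J^0\rangle\;,\qquad w=\langle T^{00}+T^{11}\rangle\;,\qquad\chi=\liminf_{p\to0}\int_{-r}^r d\omega\,\frac{p^2F}{\omega^2}\;.
\ee
The last integrand is $\rho_{00}/\omega$, so $\chi$ is the static susceptibility at long wavelengths. An atom of $F$ at $\omega=0$ counts as an infinite contribution. The value of $\chi$ does not depend on $r$, because any fixed band of frequencies away from zero contributes $O(p^2)$.

\vspace{6pt}\noindent
\emph{If $n\ne0$ and $\chi<\infty$, the measure $N$ has mass at least $n^2/w>0$ and no atom at $v=0$. The largest speed $v_*$ in its support obeys}
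\be\label{sound}
\frac{n^2}{w\,\chi}\le v_*^2\le1\;.
\ee

We use the sum rules for broken boosts \cite{AN,KMPR}, in the form of eqs.~(2.4) and (2.15) of \cite{KMPR}:
\be\label{boost}
\partial_p\,\rho_{T^{00}T^{01}}\big|_{p=0}=w\,\delta(\omega)\;,\qquad\partial_p\,\rho_{T^{00}J^1}\big|_{p=0}=n\,\delta(\omega)\;.
\ee
They express the variation of $T^{01}$ and $J^1$ under a boost. All these operators commute with $Q$, so it does not matter whether we evolve them with $H$ or $\tilde H$.

The construction \eqref{F} applies to any linear combination of the conserved densities $T^{00}$ and $J^0$, and yields a positive $2\times2$ matrix of measures. By conservation, its first row is $(\rho_{T^{00}T^{01}}/p\,,\,\rho_{T^{00}J^1}/p)$. Taking the coefficient of $\delta(\omega)$ at $p=0$, we get
\be
\begin{pmatrix}w&n\\ n&D_0\end{pmatrix}\ge0\;.
\ee
Hence $w>0$ and $D_0\ge n^2/w$, an inequality of Mazur's type \cite{Mazur}.

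Next, $1/v^2$ is an increasing limit of continuous functions that vanish at infinity. Eq.~\eqref{limit} therefore implies
\be
\chi\ge\int\frac{N(dv)}{v^2}\;.
\ee
For finite $\chi$ this excludes an atom at $v=0$. It also gives $\chi\ge D_0/v_*^2$, which proves \eqref{sound}.

At zero temperature, the usual thermodynamic identifications are $w=cn$ and $\chi=dn/dc$. With these, the left-hand side of \eqref{sound} is the derivative of the pressure with respect to the energy density. Its subluminality is normally deduced from a sound pole (see e.g.\ \cite{HSSW,Delacretaz}), which we have not assumed. For the $U(1)$ sigma model of \cite{SSP}, with mass parameter $\mu$, one has $n\propto c(\mu^2+c^2)$ at tree level. Then $n^2/(w\chi)=(\mu^2+c^2)/(\mu^2+3c^2)$. This is the squared Goldstone speed found there, so the lower bound is attained.

\subsection{Paired generators are at least quadratically soft}

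Suppose that two generators commute with $Q$, and that their commutator has a nonzero density. They combine into a complex current with $m=0$ and $Z\ne0$. Effective field theory assigns to such a pair a mode that is generically quadratic \cite{WM}. The exact counterpart is the following.

\vspace{6pt}\noindent
\emph{For every $\lambda>D_0/|Z|$ and all small $p$, the support of $\rho_{00}(\omega,p)$ meets the interval $|\omega|\le\lambda p^2$.}
\vspace{6pt}

Away from $\omega=0$ we have $|\rho_{00}|=p^2F/|\omega|$. Splitting the integral at $|\omega|=\delta$ gives
\be
\int_{\lambda p^2\le|\omega|\le r}d\omega\,|\rho_{00}|\le\frac1\lambda\int_{-\delta}^\delta d\omega\,F(\omega,p)+O(p^2/\delta)\;.
\ee
Sending first $p$ and then $\delta$ to zero, we see that the left-hand side is asymptotically at most $D_0/\lambda<|Z|$. Now take a smooth function $0\le\varphi\le1$, supported in $[-r,r]$, with $\varphi(0)=1$. By \eqref{old}, $\int d\omega\,\varphi\,\rho_{00}\to Z$. The missing weight must come from $|\omega|\le\lambda p^2$.

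\section{Concluding remarks}

Symmetry fixes the position of the gapped Goldstone at zero momentum. We have shown that causality and positivity then limit how fast the line can spread, in terms of a charge density and a conductivity. This is most useful when the gap is comparable to the strong coupling scale, as in conformal theories at large non-Abelian charge \cite{Cuomo}. There, whether the line is narrow on the scale $p$ reduces to a zero-momentum question: whether $D$ vanishes.

Our results have three limitations. First, they are asymptotic in $p$, and the momentum below which they become accurate depends on the theory. Second, optimality is established among two-point functions. We do not know whether an interacting Lorentz invariant theory can realize the $p^{3/2}$ law; Sec.~\ref{sharp} shows that excluding it would require input beyond the two-point properties used here. Third, for the running Goldstone we have bounded the velocities, but we have not shown that a single sharp sound mode carries all the weight.

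\appendix
\section*{Appendix}

\section{Proof of the local dispersion relation \eqref{disp}}

Let $\Xi(t,x)$ be a smooth function with bounded derivatives, equal to one near the cone $|x|\le|t|$ and vanishing for $|x|>|t|+1$. We can pair $C$ with any smooth function that becomes a Schwartz function after multiplication by $\Xi$. This defines \eqref{G}, and shows that it is holomorphic in $\cal T$.

\vspace{6pt}\noindent
{\bf The restriction to a tilted line.} For a Schwartz function $\varphi(\nu)$, let $\check\varphi(t)=\frac1{2\pi}\int d\nu\,e^{i\nu t}\varphi(\nu)$, and define
\be\label{slice}
\int d\nu\,\varphi(\nu)\,\varrho(\nu,k_0+u\nu)\equiv\int dt\,dx\;C(t,x)\,e^{-ik_0x}\,\check\varphi(t-ux)\;.
\ee
On the support of $\Xi$ we have $|ux|\le u_0|t|+1$, and so $|t-ux|\ge(1-u_0)|t|-1$. The right-hand side is therefore well defined and smooth in $k_0$. It is bounded by a fixed Schwartz norm of $\varphi$, uniformly for $|u|\le u_0$ and $|k_0|\le1$.

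Integrating \eqref{slice} against a test function $\psi(k_0)$ gives the pairing of $\varrho(\nu,p)$ with $\varphi(\nu)\psi(p-u\nu)$. Let $\psi\ge0$ approach a delta function. We learn that the restriction is real, and that it is a positive measure on $|\nu|<2r$. Choosing $\varphi\ge0$ supported in that interval and equal to one on $[-r,r]$ gives the uniform bound on the mass.

\vspace{6pt}\noindent
{\bf Tilting the step function.} We have
\be
G(z,k_0+uz)=i\int dt\,dx\;\vartheta(t)\,e^{iz(t-ux)}\,e^{-ik_0x}\,C(t,x)\;.
\ee
Write $\vartheta(t)=\vartheta(t-ux)+d_u(t,x)$. On the support of $\Xi$, the function $d_u$ vanishes for $|t|\ge2/(1-u_0)$, that is, outside a fixed compact set. Its contribution is thus entire in $z$, and uniformly bounded for $|z|<r/2$.

This contribution is also real for real $z$. Indeed, $d_u$ is real and odd under $(t,x)\to(-t,-x)$, while the reality of $\varrho$ means that $C(-t,-x)=C(t,x)^*$. Complex conjugation followed by this reflection leaves the contribution unchanged. We can include it in $R_{u,k_0}$.

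\vspace{6pt}\noindent
{\bf Extracting the singular part.} The term with $\vartheta(t-ux)$ is of the form \eqref{slice}, with $\check\varphi(t)=i\vartheta(t)e^{izt}$. Integrating by parts,
\be
\varphi(\nu)=\frac{\ell(\nu-z)}{\nu-z}\;,\qquad\ell(s)\equiv\int dt\,\vartheta'(t)\,e^{-ist}\;.
\ee
The function $\vartheta'$ is real, even, smooth and compactly supported, with unit integral. Hence $\ell$ is entire, real on the real axis, and equal to one at the origin. It decreases rapidly in horizontal strips, together with all its derivatives.

Split $\varrho(\nu,k_0+u\nu)$ into its restriction to $[-r,r]$ and a remainder. The remainder is a real tempered distribution supported in $|\nu|\ge r$, and it obeys a uniform bound of the same kind as before. In its pairing with $\varphi$ we may insert a real smooth cutoff that vanishes for $|\nu|\le3r/4$ and equals one for $|\nu|\ge7r/8$. The result is holomorphic and uniformly bounded for $|z|<r/2$, and real for real $z$.

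On $[-r,r]$ we write
\be
\frac{\ell(\nu-z)}{\nu-z}=\frac1{\nu-z}+\frac{\ell(\nu-z)-1}{\nu-z}\;.
\ee
The second term is entire in $z$ and real for real $z$, and it is integrated against a measure of uniformly bounded mass. It too belongs to $R_{u,k_0}$. The first term is the integral displayed in \eqref{disp}, which completes the proof.

\end{document}
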